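\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs,hyperref}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sO}{\mathscr O}
\newcommand{\sR}{\mathscr R}
\newcommand{\sT}{\mathscr T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
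\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\sExt}{\mathscr{E}\!\mathit{xt}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fppf}{\mathrm{fppf}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\inv}{inv}

\title{On Brauer Groups of Wild Stacky Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Gm$-cohomology of a regular one-dimensional Deligne--Mumford stack $\X$ over a perfect field or a number ring, with no restriction on its stabilizer groups. The main result is a duality: the derived pushforward of $\Gm$ to the coarse space is dual to a constructible complex, whose stalks are the homology of the stabilizers and whose cospecialization maps are transfers. We deduce a formula for the Brauer group of every smooth Deligne--Mumford curve over an algebraically closed field, tame or wild, and an Artin--Verdier duality for stacky curves. In particular, we determine the wild Brauer classes on all modular curves over such fields. We also prove that the integral \'etale--Brauer set of the moduli stack of elliptic curves is empty, as Achenjang predicted, although its Brauer--Manin set is not.
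\end{abstract}
\maketitle
\tableofcontents

\section{\bf Introduction}

By Tsen's theorem, a curve over an algebraically closed field has trivial Brauer group. Stacky curves behave differently. Their study was spurred by Antieau and Meier's computation \cite{AM} for the moduli stack $\Y(1)$ of elliptic curves, which was continued in \cite{Shi,Mei,DP} and carried over to $\Y_0(2)$ in \cite{ABJJL}. Brauer groups of stacks have since been applied to integral points \cite{San} and to counting number fields \cite{LS}.

The general methods available so far concern tame stacks. Poma \cite{Pom} computed the $\Gm$-cohomology of several classes of tame curves. Achenjang \cite{Ach}, building on Meier \cite{Mei}, treated tame stacks which are `locally Brauerless'. For Deligne--Mumford stacks, this means that all stabilizers have trivial Schur multiplier. Bishop \cite{Bis} studied $\mu_r$-gerbes over tame, possibly singular, curves. Wild stacky curves have been handled one at a time. Notably, Shin \cite{Shi} found that $\Br\Y(1)_{\overline\F_2}\simeq\Z/2\Z$, where the tame formula predicts $0$. Achenjang asks how such wild classes can be predicted and computed in general \cite[Remark 1.5]{Ach}. We answer this question for regular Deligne--Mumford curves.

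Let $\X$ be a stacky curve (see Section \ref{sect:conv}) with coarse space $c\colon\X\to X$. Write $G_x$ for the geometric stabilizer at $x\in X$ and $N$ for the geometric generic stabilizer, which is a normal subgroup of each $G_x$. The Leray spectral sequence of $c$ is hard to use in the wild case. Already for $\X=X\times B(\Z/p\Z)$ in characteristic $p$, the sheaf $R^2c_*\Gm=\Gm/p$ has infinite stalks. Our main result is that $Rc_*\Gm$ is nevertheless the \emph{dual} of a constructible complex, which can be described by finite group theory.

\begin{thma}\label{A}
Let $\X$ be any stacky curve. There is a canonical complex $\sC\in D^{\le0}(X)$ such that
\[Rc_*\Gm\simeq R\sHom_X(\sC,\Gm).\]
The sheaf $\sH_b:=\sH^{-b}(\sC)$ has stalk $H_b(G_x,\Z)$ at $x$, and its cospecialization maps $H_b(G_x,\Z)\to H_b(N,\Z)$ are the transfers. Consequently, there is a spectral sequence
\begin{equation}\label{ss}
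E_2^{ab}=\Ext^a_X(\sH_b,\Gm)\Longrightarrow H^{a+b}(\X,\Gm).
\end{equation}
\end{thma}
\begin{proof}
Combine Proposition \ref{prop:stalks} and Theorem \ref{thm:main}.
\end{proof}

Over an algebraically closed field this gives a general form of Tsen's theorem. Let $K$ be the function field of $X$, let $\Gamma$ be its absolute Galois group, and let $\eta\colon\Spec K\to\overline X$ be the generic point of the smooth compactification. Then $M:=N^\ab$ is a $\Gamma$-module. For a closed point $x\in\overline X$ with inertia group $I_x\subset\Gamma$, define $V_x\subset M^{I_x}$ by
\[V_x:=\operatorname{im}\bigl(\Ver\colon G_x^\ab\to M\bigr)\ \text{ if }x\in X,\qquad V_x:=0\ \text{ if }x\notin X,\]
where $\Ver$ is the transfer. We write $(-)^*$ for $\Hom(-,\Q/\Z)$.

\begin{thma}[Wild Tsen]\label{B}
Let $\X$ be any stacky curve over an algebraically closed field $k$.
\begin{enumerate}
\item For every $i\ge2$, the group $H^i(\X,\Gm)$ is finite and is isomorphic to $H^{2-i}_c(X,\tau_{\le-1}\sC)^*$.
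\item There is an exact sequence
\[0\to H^1_c(X,\sH_1)^*\to\Br\X\xrightarrow{\ \rho\ }H^2(N,k^\times)^\Gamma\to H^0_c(X,\sH_1)^*,\]
where $\rho$ is restriction to $\X_{\overline K}\simeq BN$. If $X$ is affine, then the image of $\rho$ consists of those invariant classes which extend to $G_x$ for every $x\in X$.
\item The kernel of $\rho$ sits in an exact sequence
\[0\to H^1(\overline X,\eta_*M)^*\to\ker\rho\to\bigoplus_{x\in\overline X}\bigl(M^{I_x}/V_x\bigr)^*\to(M^\Gamma)^*.\]
In characteristic $p>0$, it contains the whole $p$-primary part of $\Br\X$.
\end{enumerate}
\end{thma}
\begin{proof}
This is proved in Section \ref{sect:closed}.
\end{proof}

\begin{rem}
Informally, a stacky point contributes Brauer classes to the extent that its transfer fails to be surjective. For $\ker\rho$, \emph{a stacky point with trivial transfer behaves exactly like a puncture}. No Swan conductors or ramification breaks occur in these local terms.
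\end{rem}

When the generic stabilizer is a constant cyclic group, the answer can be written without any cohomology.

\begin{thma}\label{C}
Let $\X$ be a stacky curve over an algebraically closed field $k$ of any characteristic. Suppose that $N\simeq\Z/n\Z$, with trivial Galois action. Let $\exp G_x$ denote the exponent of $G_x$, and set $t_x:=\exp G_x/\gcd(\exp G_x,[G_x:N])$.
\begin{enumerate}
\item $\Br\X\simeq\{f\in K^\times/K^{\times n}: t_x\mid\ord_xf\text{ for all closed }x\in X\}$.
\item If $n$ is prime, then $\Br\X\simeq H^1_\fppf(X\setminus Q,\mu_n)$, where $Q$ is the set of points whose stabilizer has a noncyclic Sylow $n$-subgroup.
\item If $\X$ is a modular curve with generic stabilizer $\{\pm1\}$, then $Q$ is empty unless $k$ has characteristic $2$. In characteristic $2$ it is the set of supersingular points whose stabilizer contains the quaternion group of order $8$.
\end{enumerate}
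\end{thma}
\begin{proof}
See Corollary \ref{cor:cyclic} and Proposition \ref{prop:modular}.
\end{proof}

\begin{rem}
For $\Y(1)$ in characteristic $2$, the point $j=0$ counts as a puncture, and Shin's class is the generator $j$ of $H^1_\fppf(\A^1\setminus\{0\},\mu_2)$. At the other extreme, if every $G_x$ is cyclic, then $t_x=n$ for all $x$ and $\Br\X\simeq H^1_\fppf(X,\mu_n)$. For tame $\X$, this last statement is the Deligne--Mumford case of the stacky Tsen theorem in \cite[\S1]{Ach}.
\end{rem}

Theorem \ref{A} applies equally in arithmetic settings. Let $\sT$ be the fiber of the degree map $\sC\to\Z$ (Definition \ref{defn:T}).

\begin{thma}[Stacky Artin--Verdier]\label{D}
Let $\X$ be a stacky curve over a finite field, or a stacky curve of finite type over $\Z$. Then the groups $H^j_c(X,\sT)$ are finite, and there is a long exact sequence
\[\cdots\to H^i(X,\Gm)\xrightarrow{c^*}H^i(\X,\Gm)\to H^{3-i}_c(X,\sT)^*\to H^{i+1}(X,\Gm)\to\cdots.\]
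\end{thma}
\begin{proof}
This is part of Theorem \ref{thm:global}, which also covers all perfect fields.
\end{proof}

Finally, one motivation for computing these groups is to obstruct integral points. We confirm the expectation stated in \cite[Remark 1.4]{Ach}. The proof is a direct calculation, independent of the theorems above.

\begin{thma}\label{E}
We have $\Y(1)(\R\times\widehat\Z)^{\Br}\ne\emptyset$, whereas $\Y(1)(\R\times\widehat\Z)^{\textup{\'et-Br}}=\emptyset$.
\end{thma}
\begin{proof}
See Propositions \ref{prop:BM} and \ref{prop:etBM}.
\end{proof}

Thus the \'etale--Brauer obstruction accounts for Tate's theorem that every elliptic curve over $\Q$ has a prime of bad reduction, while the Brauer--Manin obstruction does not.

\subsubsection*{\bf Limits of the method}
Our stacks are regular, Deligne--Mumford and of absolute dimension one, and their closed points have perfect residue fields. We prove nothing about infinitesimal stabilizers, singular curves, imperfect ground fields, or families of curves over a base of positive dimension. In those directions the tame results of \cite{Ach,Bis} are not superseded.

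\subsubsection*{\bf Related work}
That the compactly supported cohomology of $BG$ is the homology of $G$ is familiar from the six operations on stacks with coefficients prime to the characteristic \cite{LO}. Our $\sC$ is an integral version of $Rc_!\Z$, which we construct by hand. Proposition \ref{prop:norm} is a form of the norm isomorphism used in the proof of Artin--Verdier duality \cite[\S II.3]{Mil}. The principle that $\Gm$ is dualizing even for $p$-torsion sheaves was developed by Deninger \cite{Den} and Geisser \cite{Gei}. The classes used for Theorem \ref{E} are a Brauer group version of Tate's descent on $c_4^3-c_6^2=\pm1728$ (see \cite{Ogg}). Helm and Voloch \cite{HV} used modularity to show that finite descent is the only obstruction to the existence of integral points on twisted modular curves over $\Q$. An emptiness statement obtained that way would take Tate's theorem as an input, which ours does not.

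\subsubsection*{\bf Paper organization}
Section \ref{sect:background} recalls the local structure of stacky curves and duality on one-dimensional schemes. In Section \ref{sect:complex} we construct $\sC$ and compute its stalks, and in Section \ref{sect:duality} we prove Theorem \ref{A}. Section \ref{sect:brauer} draws the consequences for Brauer groups. Section \ref{sect:examples} treats modular curves and proves Theorem \ref{E}.

\subsection{Conventions}\label{sect:conv}
\begin{itemize}
\item A \emph{stacky curve} is a connected, regular, separated Deligne--Mumford stack of dimension one, of finite type over a perfect field or over $\Z$. Its generic stabilizer may be nontrivial.
\item Sheaves, cohomology and $\Ext$ groups are taken on small \'etale sites, unless marked $\fppf$.
\item We set $\Br\X:=H^2(\X,\Gm)$. This group is torsion \cite[Proposition 2.5]{AM}.
\item For $x\in X$, we write $\bar x$ for the spectrum of a separable closure of $\kappa(x)$, and $\sO_{X,\bar x}$ for the strict henselization.
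\item Over a number ring, $H^j_c$ is modified at the real places as in \cite[\S II.2]{Mil}.
\end{itemize}

\section{\bf Background \& preliminaries}\label{sect:background}

\subsection{Local structure}\label{sect:local}
Let $\X$ be a stacky curve with coarse space $c\colon\X\to X$. Let $x\in X$ and $A=\sO_{X,\bar x}$. By the local structure theorem for Deligne--Mumford stacks \cite[\S11.3]{Ols},
\begin{equation}\label{eq:local}
\X\times_X\Spec A\simeq[\Spec B/G_x].
\end{equation}
Here $B$ is a strictly henselian local ring of $\X$, it is finite over $A$, and $A=B^{G_x}$.

If $x$ is closed, then $B$ is a discrete valuation ring, and hence so is $A$. Thus $X$ is a connected, regular, separated scheme of dimension one. Write $K$ for its function field, $K^s$ for a separable closure, and $\Gamma=\Gal(K^s/K)$.

If $x$ is the generic point, then $B$ is a field which is Galois over $A=K^s$. So $B=K^s$ and $\X_{K^s}\simeq BN$.

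For closed $x$, a choice of embedding $B\subset K^s$ identifies $N$ with the kernel of the action of $G_x$ on $B$. The group $G_x/N=\Gal(\Frac B/\Frac A)$ is then a quotient of the inertia group $I_x=\Gal(K^s/\Frac A)$. We set
\[e_x:=[G_x:N]=[B:A].\]
This equals $1$ for all but finitely many $x$.

\subsection{The sheaf $\Gm$ on one-dimensional schemes}
In this subsection, $Z$ is a regular separated scheme of pure dimension one, of finite type over a perfect field or over $\Z$.

\begin{lemma}\label{lem:purity}
If $j\colon W\hookrightarrow Z$ is a dense open subscheme, then $R^qj_*\Gm=0$ for $q>0$. If $W$ is the complement of one closed point $i\colon z\hookrightarrow Z$, then the morphism $\epsilon_z\colon i_*\Z[-1]\to\Gm$ defined by the extension
\begin{equation}\label{eq:div}
0\to\Gm\to j_*\Gm\xrightarrow{\ord_z}i_*\Z\to0
\end{equation}
induces an isomorphism $\Z[-1]\simeq Ri^!\Gm$.
\end{lemma}
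\begin{proof}
The stalk of $R^qj_*\Gm$ at $z\notin W$ is $H^q(F,\Gm)$, where $F=\Frac\sO_{Z,\bar z}$. The ring $\sO_{Z,\bar z}$ is an excellent henselian discrete valuation ring with algebraically closed residue field. So $F$ is $C_1$ by Lang's theorem \cite{Lan}, and $H^q(F,\Gm)=0$ for $q>0$. Therefore \eqref{eq:div} is a rotation of the triangle $i_*Ri^!\Gm\to\Gm\to Rj_*\Gm$.
\end{proof}

In the next statement, the orders of the stalks need not be invertible on $Z$.

\begin{thm}[Artin--Verdier, Deninger, Geisser]\label{thm:AV}
Assume $Z$ is connected. Let $\sF$ be a bounded above complex on $Z$ whose cohomology sheaves are constructible with finite stalks.
\begin{enumerate}
\item If $f\colon Z\to\Spec k$ is of finite type with $k$ perfect, then $\Ext^i_Z(\sF,\Gm)\simeq\Ext^{i-1}_k(Rf_!\sF,\Z)$. When $k$ is algebraically closed, this is the finite group $H^{2-i}_c(Z,\sF)^*$.
\item If $Z$ is of finite type over $\Z$, then $\Ext^i_Z(\sF,\Gm)$ is the finite group $H^{3-i}_c(Z,\sF)^*$.
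\end{enumerate}
\end{thm}
\begin{proof}
For a single sheaf, (1) is \cite[Theorem 4.1]{Gei}, since the cycle complex $\Z^c_Z$ of a smooth curve is $\Gm[1]$. For a single sheaf, (2) is \cite[Theorem II.3.1]{Mil}. Both comparison maps are induced by trace maps, so they are defined for complexes and respect distinguished triangles. This gives the result for bounded complexes. In any fixed degree, neither side changes if $\sF$ is replaced by $\tau_{\ge-m}\sF$ with $m\gg0$.
\end{proof}

\subsection{Transfers}\label{sect:transfer}
Let $N$ be a subgroup of a finite group $G$. The \emph{transfer}
\[\Ver\colon H_b(G,\Z)\to H_b(G,\Z[G/N])=H_b(N,\Z)\]
is induced by the map $\Z\to\Z[G/N]$ sending $1$ to the sum of all cosets \cite[\S III.9]{Bro}. For $b=0$ it is multiplication by $[G:N]$. For $b=1$ it is the classical transfer $G^\ab\to N^\ab$, which is $g\mapsto g^{[G:N]}$ when $N$ is central.

\section{\bf The stabilizer complex}\label{sect:complex}

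\subsection{Charts}\label{sect:charts}
A \emph{chart} is an \'etale morphism $U\to\X$ from an affine scheme. Let $u\colon U\to X$ be the induced map. Then $U$ is regular of pure dimension one, and $u$ is separated and quasi-finite. Moreover $u$ is generically \'etale, because $U_{K^s}$ is \'etale over $BN_{K^s}$.

By Zariski's main theorem, $u$ factors as
\[U\xrightarrow{\ \iota\ }\overline U\xrightarrow{\ \pi\ }X,\]
where $\overline U$ is the normalization of $X$ in $U$, the map $\iota$ is a dense open immersion, and $\pi$ is finite and flat. The functor $u_!=\pi_*\iota_!$ is exact, and
\[(u_!\sF)_{\bar x}=\bigoplus_{\bar v\in U(\bar x)}\sF_{\bar v},\]
where $U(\bar x)$ is the set of lifts of $\bar x$ to $U$. The norm and the degree for $\pi$ restrict to morphisms
\[\Nm_u\colon u_!\Gm\to\Gm\qquad\text{and}\qquad\deg_u\colon u_!\Z\to\Z.\]
On the summand indexed by $\bar v$, they are the norm $\sO_{U,\bar v}^\times\to\sO_{X,\bar x}^\times$ and multiplication by $[\sO_{U,\bar v}:\sO_{X,\bar x}]$.

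A morphism of charts $h\colon U'\to U$ is \'etale. So the counit $h_!h^*\to\mathrm{id}$ gives maps $u'_!\Z\to u_!\Z$ and $u'_!\Gm\to u_!\Gm$. Since $h$ induces isomorphisms on strict henselizations, these maps commute with $\deg$ and with $\Nm$. For the same reason, $\Nm_u$ is the counit whenever $u$ is \'etale.

\subsection{The complex and its stalks}
Choose a surjective chart $U_0\to\X$, and let $U_n=U_0\times_\X\dots\times_\X U_0$ with $n+1$ factors. The diagonal of $\X$ is finite, so each $U_n$ is a chart. Write $u_n\colon U_n\to X$.

\begin{defn}\label{defn:T}
The \emph{stabilizer complex} of $\X$ is
\[\sC:=\bigl[\cdots\to u_{2!}\Z\to u_{1!}\Z\to u_{0!}\Z\bigr].\]
The term $u_{n!}\Z$ is in degree $-n$, and the differentials are the alternating sums of the face maps. We set $\sH_b:=\sH^{-b}(\sC)$. The map $\deg_{u_0}$ defines an augmentation $\sC\to\Z$, and we define $\sT$ by the triangle $\sT\to\sC\to\Z\xrightarrow{+1}$.
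\end{defn}

\begin{prop}\label{prop:stalks}\hfill
\begin{enumerate}
\item As an object of $D(X)$, the complex $\sC$ is independent of $U_0$.
\item $(\sH_b)_{\bar x}\simeq H_b(G_x,\Z)$ for all $x\in X$. For $b\ge1$, the sheaf $\sH_b$ is constructible with finite stalks.
\item For closed $x$, the cospecialization map $H_b(G_x,\Z)\to H_b(N,\Z)$ is the transfer, and $I_x$ acts on the target through the conjugation action of $G_x/N$.
\item The degree map $\sH_0\to\Z$ is injective, with cokernel $\sE:=\bigoplus_xi_{x*}(\Z/e_x\Z)$. Hence the only possibly nonzero cohomology sheaves of $\sT$ are $\sE$ in degree $1$ and $\sH_b$ in degree $-b$ for $b\ge1$.
\end{enumerate}
\end{prop}
\begin{proof}
The stalk $\sC_{\bar x}$ is the chain complex of the simplicial set $U_\bullet(\bar x)$. This is the nerve of the groupoid whose objects are the points of $U_0(\bar x)$ and whose morphisms are the isomorphisms between their images in $\X$. By Section \ref{sect:local}, this groupoid is nonempty and connected, with automorphism group $G_x$. So its homology is $H_*(G_x,\Z)$. Each $u_{n!}\Z$ has finitely generated stalks and is locally constant on a dense open subscheme, so the same holds for each $\sH_b$. This proves (2).

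The same description shows that a morphism of surjective charts induces a quasi-isomorphism of complexes. Any two surjective charts receive morphisms from their product over $\X$, and two morphisms with the same source and target induce simplicially homotopic maps. This proves (1).

The construction of $\sC$ commutes with base change to $\Spec A$, where $A=\sO_{X,\bar x}$. The argument for (1) applies over $\Spec A$ as well, so there we may use the cover $\Spec B$ of \eqref{eq:local}. Its nerve has terms $G_x^n\times\Spec B$. Thus $\sC$ becomes the bar complex computing the homology of $G_x$ with coefficients in the sheaf $\pi_*\Z$, where $\pi\colon\Spec B\to\Spec A$.

As $B$ is local, the closed stalk of $\pi_*\Z$ is $\Z$. Its generic stalk is the group of $\Z$-valued functions on the geometric generic fiber of $\pi$, namely $\Z[G_x/N]$. Cospecialization sends $1$ to the constant function $1$, which is the sum of all cosets. By Section \ref{sect:transfer}, it induces the transfer. The group $I_x$ acts on $\Z[G_x/N]$ by right translations, and these correspond to conjugation under Shapiro's lemma. This proves (3).

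Finally, the degree map sends the generator of $(\sH_0)_{\bar x}=\Z$ to $[B:A]=e_x$, which proves (4).
\end{proof}

\section{\bf A duality for the coarse space map}\label{sect:duality}

We first prove the duality on a single chart, where it is an isomorphism of sheaves. This makes it strictly functorial, so that it can be glued along the nerve.

\begin{prop}\label{prop:norm}
Let $U$ be a chart, with induced map $u\colon U\to X$.
\begin{enumerate}
\item $R^qu_*\Gm=0$ and $\sExt^q_X(u_!\Z,\Gm)=0$ for $q>0$.
\item View a unit $f$ as a morphism $\Z\to\Gm$. Then $f\mapsto\Nm_u\circ\,u_!(f)$ defines an isomorphism
\[\theta_U\colon u_*\Gm\xrightarrow{\ \sim\ }\sHom_X(u_!\Z,\Gm).\]
\item For a morphism of charts $h\colon U'\to U$, the isomorphisms $\theta$ identify pullback along $h$ with precomposition by $u'_!\Z\to u_!\Z$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $R^qu_*\Gm=\pi_*R^q\iota_*\Gm$, which vanishes for $q>0$ by Lemma \ref{lem:purity}.

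Since $u_!$ is exact, every sheaf $\sF$ on $U$ gives maps
\[\theta^q_\sF\colon\Ext^q_U(\sF,\Gm)\to\Ext^q_X(u_!\sF,\Gm),\qquad\alpha\mapsto\Nm_u\circ\,u_!(\alpha),\]
and these are compatible with long exact sequences in $\sF$. We claim that they are bijective for $\sF=\Z$. Let $j\colon W\hookrightarrow U$ be the \'etale locus of $u$, whose complement is finite. In view of the sequence
\[0\to j_!\Z\to\Z\to\bigoplus_{v\notin W}i_{v*}\Z\to0\]
and the five lemma, it suffices to treat the following two cases.

\emph{Case 1: $\sF=j_!\Z$.} Both $j$ and $uj$ are \'etale, so adjunction identifies both groups with $H^q(W,\Gm)$. Under these identifications $\theta^q_\sF$ is the identity, because the restriction of $\Nm_u$ to $(uj)_!\Gm$ is the counit.

\emph{Case 2: $\sF=i_{v*}\Z$ for a closed point $v\in U$.} Let $x=u(v)$. The map $g\colon v\to x$ is finite \'etale, as $\kappa(x)$ is perfect, and $u_!i_{v*}=i_{x*}g_*$. Let $j_v$ and $j_x$ be the inclusions of $U\setminus\{v\}$ and $X\setminus\{x\}$. Taking norms of rational functions gives a diagram with exact rows
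\[\begin{CD}
0@>>>u_!\Gm@>>>u_!j_{v*}\Gm@>>>i_{x*}g_*\Z@>>>0\\
@.@VV{\Nm_u}V@VV{\Nm}V@VV{\tr}V\\
0@>>>\Gm@>>>j_{x*}\Gm@>>>i_{x*}\Z@>>>0.
\end{CD}\]
Here $\tr\colon g_*\Z\to\Z$ is summation over the fiber. The right square commutes because each extension $\sO_{X,\bar x}\subset\sO_{U,\bar v}$ has residue degree $1$, so the norm of a uniformizer is a uniformizer. (This holds however wild the extension is.) Hence
\[\Nm_u\circ\,u_!(\epsilon_v)=\epsilon_x\circ i_{x*}(\tr)[-1].\]
By Lemma \ref{lem:purity}, composition with $\epsilon_v$ and $\epsilon_x$ therefore identifies $\theta^q_\sF$ with
\[\Ext^{q-1}_v(\Z,\Z)\to\Ext^{q-1}_x(g_*\Z,\Z),\qquad\beta\mapsto\tr\circ\,g_*(\beta).\]
This is bijective, since $g_*=g_!$ is left adjoint to $g^*$ with counit $\tr$. The claim follows.

The same argument applies to $U\times_XX'\to X'$ for every affine \'etale $X'\to X$, compatibly with restriction in $X'$. Sheafifying gives $R^qu_*\Gm\simeq\sExt^q_X(u_!\Z,\Gm)$ for all $q$. This proves (1) and (2).

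On stalks, $\theta_U(f)$ sends the basis element $\bar v$ to the norm of the germ $f_{\bar v}\in\sO_{U,\bar v}^\times$. If $h(\bar v')=\bar v$, then $\sO_{U,\bar v}\to\sO_{U',\bar v'}$ is an isomorphism of $\sO_{X,\bar x}$-algebras. So $f_{\bar v}$ and $(h^*f)_{\bar v'}$ have the same norm, which proves (3).
\end{proof}

\begin{thm}\label{thm:main}
For every stacky curve $\X$ there is a canonical isomorphism
\[Rc_*\Gm\simeq R\sHom_X(\sC,\Gm).\]
Under it, the pullback map $\Gm\to Rc_*\Gm$ is dual to $\deg\colon\sC\to\Z$. In particular, there is a spectral sequence \eqref{ss}.
\end{thm}
\begin{proof}
Let $\Gm\to\mathscr I^\bullet$ be an injective resolution on $\X$, and let $\Gm\to\mathscr J^\bullet$ be one on $X$. Consider the following maps of complexes on $X$, in which all double complexes lie in the first quadrant:
\begin{align*}
c_*\mathscr I^\bullet\longrightarrow\Tot\bigl(u_{\bullet*}(\mathscr I^\bullet|_{U_\bullet})\bigr)&\longleftarrow u_{\bullet*}\Gm\\
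&\xrightarrow{\ \theta\ }\sHom_X(\sC,\Gm)\longrightarrow\Tot\sHom_X(\sC,\mathscr J^\bullet).
\end{align*}
The first is a quasi-isomorphism, because an injective sheaf has no higher \v Cech cohomology for the cover $U_0\to\X$ or for any of its \'etale base changes. The second and fourth are quasi-isomorphisms by Proposition \ref{prop:norm}(1). The third is an isomorphism of complexes by Proposition \ref{prop:norm}(2,3). The two ends compute $Rc_*\Gm$ and $R\sHom_X(\sC,\Gm)$. All four maps are functorial in $U_0$, so the resulting isomorphism is canonical.

If $a$ is a local unit on $X$, then the norm of its germ at $\bar v$ is $a^{[\sO_{U,\bar v}:\sO_{X,\bar x}]}$. Hence $\theta(u_0^*a)=a\circ\deg_{u_0}$, which is the second assertion.

Taking cohomology gives $H^i(\X,\Gm)\simeq\Ext^i_X(\sC,\Gm)$. Filtering $\sC$ by its truncations gives \eqref{ss}.
\end{proof}

\begin{rem}\label{rem:generic}
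Over $\Spec K^s$ one may use the cover $\Spec K^s\to BN$. Then $\sC$ is the bar complex of $N$, and $\theta$ is the identity map on the cochain complex of $N$ with values in $(K^s)^\times$. So, at the geometric generic point, \eqref{ss} is the universal coefficient theorem for $H^*(N,(K^s)^\times)$.
\end{rem}

\section{\bf Brauer groups of stacky curves}\label{sect:brauer}

\subsection{Over perfect fields and number rings}

\begin{thm}\label{thm:global}
For every stacky curve $\X$ there is a long exact sequence
\[\cdots\to H^i(X,\Gm)\xrightarrow{c^*}H^i(\X,\Gm)\to D^i\to H^{i+1}(X,\Gm)\to\cdots,\]
in which $D^i$ is as follows.
\begin{enumerate}
\item If $f\colon X\to\Spec k$ is of finite type with $k$ perfect, then $D^i\simeq\Ext^{i-1}_k(Rf_!\sT,\Z)$.
\item If moreover $k$ is algebraically closed, then $D^i$ is the finite group $H^{2-i}_c(X,\sT)^*$.
\item If $\X$ is of finite type over $\Z$, then $D^i$ is the finite group $H^{3-i}_c(X,\sT)^*$.
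\end{enumerate}
\end{thm}
\begin{proof}
Apply $R\Hom_X(-,\Gm)$ to the triangle $\sT\to\sC\to\Z$. By Theorem \ref{thm:main}, this gives the sequence with $D^i=\Ext^i_X(\sT,\Gm)$. By Proposition \ref{prop:stalks}(2,4), Theorem \ref{thm:AV} applies to $\sT$.
\end{proof}

\subsection{Over algebraically closed fields}\label{sect:closed}

\begin{setup}
For the rest of this section, $\X$ is a stacky curve over an algebraically closed field $k$ of characteristic $p\ge0$. We use the notation $\overline X,\eta,M,V_x$ of the introduction. Let $X^\circ\subset X$ be the dense open subscheme on which $e_x=1$. Recall that $H^i(X,\Gm)=0$ for $i\ge2$, by Tsen's theorem.
\end{setup}

\begin{proof}[Proof of Theorem \ref{B}]
(1) By Theorem \ref{thm:global}(2), we have $H^i(\X,\Gm)\simeq H^{2-i}_c(X,\sT)^*$ for $i\ge2$, and this group is finite. Proposition \ref{prop:stalks}(4) gives a triangle $\tau_{\le-1}\sC\to\sT\to\sE[-1]$. Its last term has no cohomology in degrees $\le0$. Hence $H^j_c(X,\tau_{\le-1}\sC)\simeq H^j_c(X,\sT)$ for $j\le0$.

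(2) We compute \eqref{ss}. For $b\ge1$, Theorem \ref{thm:AV} gives $E_2^{ab}\simeq H^{2-a}_c(X,\sH_b)^*$. For $b=0$, use the exact sequence
\[H^a(X,\Gm)\to E_2^{a0}\to\Ext_X^{a+1}(\sE,\Gm)\simeq H^{1-a}_c(X,\sE)^*.\]
It shows that $E_2^{a0}=0$ for $a\ge2$. The spectral sequence therefore yields an exact sequence
\[0\to E_2^{11}\to\Br\X\to E_2^{02}\to E_2^{21}.\]

The sheaf $\sH_2$ is torsion. The torsion subsheaf of $\Gm$ is the constant sheaf $\mu(k)$ of roots of unity, which is the pushforward of its restriction to the generic point. Hence
\[E_2^{02}=\Hom_\Gamma(H_2(N,\Z),k^\times)=H^2(N,k^\times)^\Gamma.\]
By Remark \ref{rem:generic}, the map $\Br\X\to E_2^{02}$ is restriction to $\Br\X_{\overline K}=\Hom(H_2(N,\Z),\overline K^\times)$. This gives the stated sequence.

Now suppose that $X$ is affine. The sheaf $R^qc_*\Gm$ has stalks $H^q(G_x,B^\times)$, with $B$ as in \eqref{eq:local}, so it is torsion for $q>0$. An affine curve over $k$ has cohomological dimension at most $1$, so $H^2(X,R^1c_*\Gm)=0$. Also $H^3(X,\Gm)=0$. By the Leray spectral sequence, $\Br\X\to H^0(X,R^2c_*\Gm)$ is surjective.

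Let $\sR$ be the prime-to-$p$ summand of $R^2c_*\Gm$ (the whole sheaf if $p=0$). Its generic stalk is $H^2(N,k^\times)$. So the image of $\rho$ is the image of $H^0(X,\sR)$ in this stalk.

At a closed point we have $B^\times=k^\times\times(1+\mathfrak m_B)$ as $G_x$-modules, and $1+\mathfrak m_B$ is uniquely $\ell$-divisible for each prime $\ell\ne p$. Hence $\sR_{\bar x}=H^2(G_x,k^\times)$, and cospecialization is restriction to $N$. In particular, the map from $\sR$ to the pushforward of its generic fiber is an isomorphism over $X^\circ$. Its kernel has finite support, and so has no $H^1$. It follows that an invariant class lifts to $H^0(X,\sR)$ if and only if it lifts to every stalk, as claimed.

(3) Let $j\colon X\hookrightarrow\overline X$, and let $\mathscr M$ be the image of the adjunction map $j_!\sH_1\to\eta_*M$. By Proposition \ref{prop:stalks}(3), this map is an isomorphism over $X^\circ$, and $\mathscr M_{\bar x}=V_x$ for all closed $x\in\overline X$. Its kernel has finite support, so $H^1_c(X,\sH_1)=H^1(\overline X,\mathscr M)$. Its cokernel is $\bigoplus_xi_{x*}(M^{I_x}/V_x)$. Taking cohomology, we obtain an exact sequence
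\[M^\Gamma\to\bigoplus_{x\in\overline X}M^{I_x}/V_x\to H^1_c(X,\sH_1)\to H^1(\overline X,\eta_*M)\to0.\]
Its dual is the stated sequence. Finally, if $p>0$, then $k^\times$ has no $p$-torsion, so neither does the target of $\rho$.
\end{proof}

\subsection{Central generic stabilizers}
For an abelian group $N$ and a closed point $x\in X$, the valuation at $x$ gives a map $\ord_x\colon K^\times\otimes N^*\to N^*$.

\begin{prop}\label{prop:central}
Suppose that $N$ is abelian and that $\Gamma$ acts trivially on it. Then $V_x=\{g^{e_x}:g\in G_x\}$ for closed $x\in X$, and
\[\ker\rho\simeq\{f\in K^\times\otimes N^*:\ord_xf\text{ vanishes on }V_x\text{ for all closed }x\in X\}.\]
\end{prop}
\begin{proof}
By Proposition \ref{prop:stalks}(3), $N$ is central in each $G_x$, which gives the description of $V_x$. The same proposition shows that the natural map from $\sH_1$ to the constant sheaf $N$ is given on stalks by the transfers. It is an isomorphism over $X^\circ$.

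We showed above that $\ker\rho=\Ext^1_X(\sH_1,\Gm)$. Write $j\colon X^\circ\hookrightarrow X$, and apply $\Ext_X^*(\sH_1,-)$ to
\[0\to\Gm\to j_*\Gm\to\bigoplus_{x\in X\setminus X^\circ}i_{x*}\Z\to0.\]
We have $j_*\Gm=Rj_*\Gm$ by Lemma \ref{lem:purity}, and $\Hom(G_x^\ab,\Z)=0$. So we get an exact sequence
\[0\to\ker\rho\to\Ext^1_{X^\circ}(N,\Gm)\to\bigoplus_{x\in X\setminus X^\circ}\Ext^1(G_x^\ab,\Z).\]

The group $\Ext^1_{X^\circ}(\Z/m\Z,\Gm)$ classifies line bundles on $X^\circ$ together with a trivialization of their $m$th power. Decomposing $N$ into cyclic groups, we see that restriction to the generic point identifies $\Ext^1_{X^\circ}(N,\Gm)$ with the group of those
\[f\in\Ext^1(N,K^\times)=K^\times\otimes N^*\]
for which $\ord_xf=0$ at all closed $x\in X^\circ$.

For $x\notin X^\circ$, use functoriality along $\sH_1\to N$. It shows that the $x$-component of the last map is $\ord_x$, with values in $\Ext^1(N,\Z)=N^*$, followed by $\Ver^*\colon N^*\to(G_x^\ab)^*$. The proposition follows, since $V_x=N$ for $x\in X^\circ$.
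\end{proof}

\begin{cor}\label{cor:cyclic}
Parts (1) and (2) of Theorem \ref{C} hold.
\end{cor}
\begin{proof}
A cyclic group has trivial Schur multiplier, so $\Br\X=\ker\rho$. The group $V_x\subset N$ is cyclic. Its order is therefore the least $t\ge1$ with $g^{e_xt}=1$ for all $g\in G_x$, and this is $t_x$. The annihilator of $V_x$ in $N^*\simeq\Z/n\Z$ is thus $t_x\Z/n\Z$. So (1) follows from Proposition \ref{prop:central}.

Let $n$ be prime. Then $t_x\in\{1,n\}$, and $t_x=1$ if and only if $\exp G_x$ divides $\#G_x/n$. This happens exactly when the Sylow $n$-subgroups of $G_x$ are noncyclic. The group in (1) then consists of the classes $f$ whose divisor on $X\setminus Q$ is divisible by $n$. By Kummer theory, it is $H^1_\fppf(X\setminus Q,\mu_n)$.
\end{proof}

\section{\bf Examples}\label{sect:examples}

\subsection{The Brauer groups of modular curves}
Let $k$ be algebraically closed of characteristic $p\ge0$, and let $\X(1)$ be the moduli stack of stable elliptic curves over $k$. By a \emph{modular curve} we mean any stacky curve with a nonconstant representable morphism to $\X(1)$. This includes the components of $\Y_0(m)$ and $\Y_1(m)$ for $m$ invertible in $k$, all other connected finite \'etale covers of $\Y(1)$, and the normalizations of $\X(1)$ in these.

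\begin{prop}\label{prop:modular}
Let $\X$ be a modular curve. If $N$ is trivial, then $\Br\X=0$. Otherwise $N=\{\pm1\}$. In that case, let $Q\subset X$ be the set of points whose stabilizer contains a quaternion group of order $8$. Then
\[\Br\X\simeq H^1_\fppf(X\setminus Q,\mu_2)\simeq(\Z/2\Z)^{r+\max(0,\,s+\#Q-1)},\]
where $2^r=\#\Pic(\overline X)[2]$ and $s=\#(\overline X\setminus X)$. The set $Q$ is empty if $p\ne2$, and it consists of supersingular points if $p=2$.
\end{prop}
\begin{proof}
By representability, each $G_x$ embeds in a stabilizer of $\X(1)$. These are $\{\pm1\}$ at the generic point and at the cusp. Elsewhere they are cyclic, with two exceptions: the supersingular point has stabilizer $\Z/3\Z\rtimes\Z/4\Z$ when $p=3$, and $\mathrm{SL}_2(\F_3)$ when $p=2$ \cite[Appendix A]{Sil}. The only noncyclic $2$-subgroup of any of these groups is the quaternion subgroup of $\mathrm{SL}_2(\F_3)$.

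If $N$ is trivial, apply Theorem \ref{C}(1) with $n=1$. Otherwise the Galois action on $N=\{\pm1\}$ is necessarily trivial, and Theorem \ref{C}(2) gives the first isomorphism. The second comes from the exact sequence
\[0\to\Pic(\overline X)[2]\to H^1_\fppf(X\setminus Q,\mu_2)\to(\Z/2\Z)^{s+\#Q}\xrightarrow{\ \Sigma\ }\Pic(\overline X)/2=\Z/2\Z.\qedhere\]
\end{proof}

\begin{ex}
Let $p=2$. For $\Y(1)$ we have $r=0$ and $s=\#Q=1$, so $\Br\Y(1)\simeq\Z/2\Z$. This is Shin's theorem \cite{Shi}. For $\X(1)$ we have $s=0$, so $\Br\X(1)=0$.

Now let $m>1$ be odd, and let $\ell$ be a prime dividing $m$. The quaternion group acts faithfully on the $\ell$-torsion of the supersingular elliptic curve. Being nonabelian of order prime to $\ell$, it preserves no line there. So $Q=\emptyset$ for $\Y_0(m)$, and $\Br\Y_0(m)\simeq H^1_\fppf(Y_0(m),\mu_2)$. The tame formula thus holds for $\Y_0(m)$, even though this stack is nowhere tame.
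\end{ex}

\begin{ex}
Let $\X=\Y(1)_{\F_q}$ with $q$ even, so $X=\A^1_{\F_q}$. As $H^2(X,\Gm)=H^3(X,\Gm)=0$, Theorem \ref{D} gives $\Br\X\simeq H^1_c(X,\sT)^*$.

Over $\overline\F_q$ we have $H^0_c(\sT)\simeq\Z/2\Z$, by the previous example. We also have $H^2_c(\sH_1)=H^2_c(\A^1,\Z/2\Z)=0$, so $H^1_c(\sT)=H^0(\sE)=\Z/12\Z$. Frobenius acts trivially on both groups, and so $\#\Br\X=24$. This agrees with \cite{Shi,DP}.
\end{ex}

\subsection{Integral points on $\Y(1)$}
A point of $\Y(1)(\R\times\widehat\Z)$ is a family $(E_v)$ consisting of an elliptic curve over $\R$ and an elliptic curve over each $\Z_p$. It lies in the \emph{Brauer--Manin set} if $\sum_v\inv_v\alpha(E_v)=0$ for every $\alpha\in\Br\Y(1)_\Q$. It lies in the \emph{\'etale--Brauer set} if, for every torsor $\cZ\to\Y(1)_\Q$ under a finite $\Q$-group, it lifts to an adelic point of some twist of $\cZ$ which is orthogonal to the Brauer group of that twist. We use the standard quantities $a_i,b_i,c_i,\Delta$ of a Weierstrass equation \cite[\S III.1]{Sil}.

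\begin{prop}\label{prop:BM}
$\Y(1)(\R\times\widehat\Z)^{\Br}\ne\emptyset$.
\end{prop}
\begin{proof}
Let $\sigma$ be the $\mu_{12}$-torsor of twelfth roots of $\Delta$. By \cite[\S9.2]{Ach}, the group $\Br\Y(1)_\Q$ is generated by $\Br\A^1_\Q=\Br\Q$ and the classes $\chi\cup\sigma$ with $\chi\in H^1(\Q,\Z/12\Z)$. So it suffices to find, at each place, an integral Weierstrass equation with $\Delta=1$.

For $v\ne2$, take $y^2=x^3-\frac14x$. For $v=2$, the curve $y^2+xy=x^3+a$ has $\Delta=-a-432a^2$. By Hensel's lemma this equals $1$ for some $a\in\Z_2$.
\end{proof}

\begin{prop}\label{prop:etBM}
$\Y(1)(\R\times\widehat\Z)^{\textup{\'et-Br}}=\emptyset$.
\end{prop}
\begin{proof}
Let $\omega$ be the Hodge bundle. Let $\cZ\to\Y(1)_{\Z[1/6]}$ be the $\mu_3$-torsor of sections $w$ of $\omega^4$ with $w^3=\Delta$. Its twists over $\Q$ are given by $dw^3=\Delta$, for $d\in\Q^\times/\Q^{\times3}$. If an integral point $(E_v)$ lifts to this twist, then $3\mid\ord_pd$ for every $p$, so $d$ is a cube. It therefore suffices to show that no lift $(z_v)=(E_v,w_v)$ to $\cZ$ itself is orthogonal to $\Br\cZ_\Q$. Note that each $w_p$ generates $\omega^4$ over $\Z_p$.

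Consider the functions $\gamma=c_4/w$ and $q=\gamma^2+12\gamma+144$ on $\cZ$. Using $c_4^3-c_6^2=1728\Delta$, we have
\[(c_6/w)^2=w(\gamma-12)\,q\qquad\text{and}\qquad q-(\gamma-12)(\gamma+24)=432.\]
By the second identity, the open substacks $\{q\ne0\}$ and $\{\gamma\ne12\}$ cover $\cZ$. On the first, take the $\mu_2$-torsor of square roots of $q$. On the second, take the torsor of square roots of $w(\gamma-12)$ in $\omega^2$. By the first identity, $t\mapsto c_6/(wt)$ glues these to a class $\xi\in H^1(\cZ,\mu_2)$. Let $[w]\in H^1(\cZ,\mu_2)$ be the torsor of square roots of $w$ in $\omega^2$. Define quaternion classes
\[\alpha=([w],2)\qquad\text{and}\qquad\beta=(\xi,-2)\qquad\text{in }\Br\cZ.\]

Both classes vanish at $z_v$ for every $v\ne2$:
\begin{itemize}
\item For $p\ge5$, the point $z_p$ lies in $\cZ(\Z_p)$, and $\Br\Z_p=0$.
\item For $p=3$, both $w_3$ and $2$ are units, and $-2$ is a square in $\Q_3$.
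\item At the real place, $2>0$ and $q=(\gamma+6)^2+108>0$.
\end{itemize}

At $v=2$, choose a Weierstrass equation for $E_2$ over $\Z_2$ with unit discriminant.

Suppose that $a_1$ is even. Then $4\mid b_2$ and $2\mid b_4$, so
\[\Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6\equiv-27b_6^2\equiv5\pmod8,\]
where $b_6$ is odd because $\Delta$ is. As $w_2$ and $\Delta=w_2^3$ differ by a square, $\alpha(z_2)=(5,2)\ne0$ in $\Br\Q_2$.

Suppose that $a_1$ is odd. Then $c_4=b_2^2-24b_4$ is a unit, and hence so is $\gamma$. Thus $q\equiv1+4\equiv5\pmod8$, and $\beta(z_2)=(5,-2)\ne0$ in $\Br\Q_2$.

In either case, one of $\sum_v\inv_v\alpha(z_v)$ and $\sum_v\inv_v\beta(z_v)$ equals $\frac12$.
\end{proof}

\end{document}
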